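\documentclass[a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Haagerup's problem without additivity: Normality of order-preserving maps is commutatively determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L51, 46L05, 46L10, 06B35}
\keywords{von Neumann algebras, normal maps, C$^*$-algebras, subadditive weights, Scott continuity}

\begin{document}

\begin{abstract}
We prove that an order-preserving map from the positive cone of a von Neumann algebra into any partially ordered set is normal if it is normal on commutative von Neumann subalgebras.
The same holds for increasing norm limits in C$^*$-algebras.
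For weights this gives the Blecher--Choi solution of Haagerup's Problem 1.11, but we assume no additivity, homogeneity, or convexity.
The underlying fact is that an increasing sequence of positive operators with supremum $x$ dominates a commuting increasing sequence with supremum at least $(1-\varepsilon)x$.
We also show that Haagerup's Problem 1.10 on subadditive weights has an affirmative answer exactly for finite von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

Normality is the non-commutative form of the monotone convergence theorem, and its definition involves nothing but the order.
It therefore makes sense for subadditive weights, for convex functions, and for arbitrary order-preserving maps, where it is also known as Scott continuity.
Blecher and Choi \cite{BC} recently showed that normality of a weight can be tested on commutative subalgebras.
We show that this is a property of the order of the algebra alone.

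\begin{theorem}\label{thm:C}
Let $A$ be a C$^*$-algebra, $P$ a partially ordered set, and $F:A_+\to P$ an order-preserving map.
The following are equivalent.
\begin{enumerate}
\item $F(a)=\sup_{t>0}F((a-t)_+)$ for every $a\in A_+$.
\item $F$ preserves norm limits of increasing sequences in commutative C$^*$-subalgebras.
\item $F$ preserves norm limits of increasing nets.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:W}
Let $M$ be a von Neumann algebra, $P$ a partially ordered set, and $F:M_+\to P$ an order-preserving map.
The following are equivalent.
\begin{enumerate}
\item $F(x)=\sup_{0<t<1}F(tx)$ for every $x\in M_+$, and
\[F\Big(\sum_{j\in J}\lambda_jp_j\Big)=\sup_{K\subset J\text{ finite}}F\Big(\sum_{j\in K}\lambda_jp_j\Big)\]
for all mutually orthogonal projections $p_j$ and all bounded families of scalars $\lambda_j\ge0$.
\item $F$ is normal on commutative von Neumann subalgebras.
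\item $F$ is normal.
\end{enumerate}
The equivalence remains true if $J$ is countable in \textup{(1)} and `normal' is replaced by `sequentially normal' in \textup{(2)} and \textup{(3)}.
\end{theorem}

Here $F$ \emph{preserves} the limit $x$ of an increasing net $x_i$ if $F(x)$ is the least upper bound of the $F(x_i)$.
It is \emph{normal} (\emph{sequentially normal}) if it preserves the supremum of every bounded increasing net (sequence).
In both theorems (3)$\Rightarrow$(2)$\Rightarrow$(1) is clear, and the content is (1)$\Rightarrow$(3).
The one standing hypothesis on $F$ cannot be dropped.
Indeed every normal map preserves order, while $x\mapsto x^2$ on the positive $2\times2$ matrices is normal on commutative subalgebras and does not preserve order.

Haagerup asked in \cite[Problem 1.11]{Haa} whether (2) implies (3) in Theorem \ref{thm:W} when $F$ is a weight.
This was answered in \cite{BC} and in Blecher's appendix to \cite{BL}, which also treats sequential normality.
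For weights, Theorem \ref{thm:C} is contained in \cite[Theorem 1.1 and Corollary 2.4]{BC}, and \cite[Section 3]{BC} extends the results to additive maps with values in an extended positive cone.
The proof in \cite{BC} shows that the GNS map of the weight is closed, and then uses Combes' theorem \cite{Com} on dominated positive functionals.
Neither tool is available for a general order-preserving map.
As far as we know, both theorems are new already for subadditive weights.

We deduce Theorem \ref{thm:W} from a statement in which no map appears.
It may be read as a multiplicative Weyl--von Neumann theorem for increasing nets.

\begin{theorem}\label{thm:minorant}
Let $M$ be a von Neumann algebra and $0<\varepsilon<1$.
\begin{enumerate}
\item If $x_n\uparrow x$ is a sequence in $M_+$, then there are mutually orthogonal $a_n\in M_+$ such that
\[a_1+\dots+a_n\le x_n\quad(n\ge1),\qquad\sum_na_n\ge(1-\varepsilon)x.\]
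\item Suppose $M$ is a product of $\sigma$-finite von Neumann algebras.
If $x_i\uparrow x$ is a net in $M_+$, then there is a family of mutually orthogonal $a_j\in M_+$ such that every finite subsum is dominated by some $x_i$, and $\sum_ja_j\ge(1-\varepsilon)x$.
\item If $M$ is not such a product, then there is a net $x_i\uparrow x$ in $M_+$ such that no commuting increasing net in $M_+$, each term of which is dominated by some $x_i$, has supremum at least $(1-\varepsilon)x$.
\end{enumerate}
\end{theorem}

One cannot take $\varepsilon=0$ (Example \ref{ex:zero}).
In spite of (3), Theorem \ref{thm:W} holds for every $M$, because the supremum of a general net can be reached by two rounds of commutative approximation.

For weights, normality is equivalent to $\sigma$-weak lower semi-continuity \cite[Theorem 1.8]{Haa}.
Haagerup's Problem 1.10 asks whether this persists for subadditive weights.
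Bikchentaev proved that it does for commutative and for finite-dimensional algebras \cite{Bik1,Bik2}, and Choi and Jo found a counterexample on $B(\ell^2)$ \cite{CJ}.
Our last theorem locates the boundary, and so determines when lower semi-continuity of convex functions follows from a commutative test.

\begin{theorem}\label{thm:convex}
For a von Neumann algebra $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is finite.
\item Every convex order-preserving $F:M_+\to[0,\infty]$ which is normal on commutative von Neumann subalgebras is $\sigma$-weakly lower semi-continuous.
\item Every normal subadditive weight on $M$ is $\sigma$-weakly lower semi-continuous.
\end{enumerate}
For arbitrary $M$, a convex order-preserving $F:M_+\to[0,\infty]$ is $\sigma$-weakly lower semi-continuous if and only if it is norm lower semi-continuous and normal on commutative von Neumann subalgebras.
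\end{theorem}

The new implication is (1)$\Rightarrow$(2), since (3)$\Rightarrow$(1) is a short deduction from \cite{CJ}.
Section 2 proves Theorems \ref{thm:C} and \ref{thm:W} and the first two parts of Theorem \ref{thm:minorant}.
Section 3 proves Theorem \ref{thm:convex}, and Section 4 contains the counterexamples.

\subsection*{Preliminaries}

We write $x_i\uparrow x$ for a bounded increasing net with supremum $x$.
Positive elements $a,b$ are \emph{orthogonal} if $ab=0$.
A set $C\subset M_+$ is \emph{hereditary} if $0\le y\le x\in C$ implies $y\in C$, and \emph{monotone closed} if it contains the suprema of its bounded increasing nets.
A \emph{subadditive weight} is an order-preserving, subadditive, positively homogeneous map $M_+\to[0,\infty]$.

A projection $p\in M$ is \emph{$\sigma$-finite} if $pMp$ is; for $p\ne0$ this means that $p$ is the support of a normal state.
Every non-zero projection dominates a non-zero $\sigma$-finite one, and countable joins of $\sigma$-finite projections are $\sigma$-finite.
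For these and other standard facts see \cite{Tak}.

For $w\ge0$ and $\theta>0$, expanding $(\theta^{1/2}b-\theta^{-1/2}c)^*w(\theta^{1/2}b-\theta^{-1/2}c)\ge0$ gives
\begin{equation}\label{eq:CS}
(b+c)^*w(b+c)\le(1+\theta)b^*wb+(1+\theta^{-1})c^*wc.
\end{equation}
In particular, if $g,h$ are self-adjoint and $g+h=1$, then
\begin{equation}\label{eq:two}
w\le(1+\theta)hwh+(1+\theta^{-1})gwg,\qquad hwh\le(1+\theta)w+(1+\theta^{-1})gwg.
\end{equation}

\subsection*{AI disclosure statement}
This paper, including its proofs, was written by an AI system.

\section{Commutative detection}

As in \cite{BC}, we start with C$^*$-algebras and use functional calculus to keep each new approximant away from the earlier ones.
The difference is that we measure the errors in the operator order, rather than in a GNS space.

\begin{lemma}[Minorants for norm limits]\label{lem:norm}
Let $A$ be a C$^*$-algebra, let $x_n\in A_+$ increase to $x$ in norm, and let $0<\varepsilon<1$.
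There is $a\in A_+$ with $(1-\varepsilon)x\le a\le x$ such that for every $t>0$ the element $(a-t)_+$ is dominated by some $x_n$.
\end{lemma}
\begin{proof}
Choose $\theta\in(0,\frac12)$ such that $\gamma:=(1-2\theta)/(1+\theta)$ satisfies $\gamma/(1+3\theta)\ge1-\varepsilon$.
After passing to a subsequence, $\|x-x_k\|\le\theta^24^{-k}$.
Put $w_k:=x_{k+1}-x_k$, so that $0\le w_k\le\theta^24^{-k}$.
Working in the unitization, define recursively
\[y_1:=x_1,\qquad h_k:=(1-2^ky_k)_+,\qquad v_k:=h_kw_kh_k,\qquad y_{k+1}:=y_k+v_k.\]
The sequence $y_k\in A_+$ increases and converges in norm to some $y$.

The element $g_k:=1-h_k=\min(2^ky_k,1)$ satisfies $g_k^2\le2^ky_k$.
Hence
\[(1+\theta^{-1})g_kw_kg_k\le(\theta^2+\theta)2^{-k}y_k\le2\theta\,2^{-k}y_k,\]
and \eqref{eq:two} gives
\[w_k\le(1+\theta)v_k+2\theta\,2^{-k}y_k,\qquad v_k\le(1+\theta)w_k+2\theta\,2^{-k}y_k.\]
Summing over $k<n$ and using $y_k\le y_n$, we obtain $x_n\le(1+3\theta)y_n$ and $y_n\le(1+\theta)x_n+2\theta y_n$.
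The latter says $\gamma y_n\le x_n$.
Thus $a:=\gamma y$ satisfies $(1-\varepsilon)x\le a\le x$.

Let $e:=1_{[0,2^{-k}]}(y_k)\in A^{**}$, so that $v_k=ev_ke$.
Then $y_k$ and $y_{k+1}$ commute with $e$, agree on $1-e$, and have norm at most $2^{1-k}$ on $e$.
So $(y_{k+1}-t)_+=(y_k-t)_+$ whenever $t\ge2^{1-k}$.
Given $t>0$, take $n$ with $t/\gamma\ge2^{1-n}$.
By norm continuity of the functional calculus,
\[(a-t)_+=\gamma(y-t/\gamma)_+=\gamma(y_n-t/\gamma)_+\le\gamma y_n\le x_n.\qedhere\]
\end{proof}

\begin{theorem}[(1)$\Rightarrow$(3) in Theorem \ref{thm:C}]
If $F:A_+\to P$ preserves order and $F(a)=\sup_{t>0}F((a-t)_+)$ for all $a\in A_+$, then $F$ preserves norm limits of increasing nets.
\end{theorem}
\begin{proof}
Let $x_i$ increase to $x\ne0$ in norm, and let $\beta\in P$ be an upper bound of the $F(x_i)$.
We must show $F(x)\le\beta$.
Extract from the net an increasing sequence converging to $x$ in norm, and take $a$ as in Lemma \ref{lem:norm}.
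Then $F((a-t)_+)\le\beta$ for all $t>0$, so $F((1-\varepsilon)x)\le F(a)\le\beta$.
This holds for every $\varepsilon\in(0,1)$.
Since $(x-\varepsilon\|x\|)_+\le(1-\varepsilon)x$, another use of the hypothesis gives $F(x)\le\beta$.
\end{proof}

This also gives a short route to the C$^*$-algebraic theorem of Blecher and Choi.

\begin{corollary}[{\cite[Theorem 1.1]{BC}}]
A weight $\varphi$ which preserves norm convergent positive sums on commutative C$^*$-subalgebras is lower semi-continuous.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:C}, $\varphi$ preserves all norm convergent positive series.
So the argument of \cite[Lemma 2.1]{BC} applies with no orthogonality assumption, as follows.
Let $\Lambda$ be the GNS map, and let $b_n\ne0$ lie in its domain with $r_n:=\|b_n\|+\|\Lambda(b_n)\|$ summable.
The inequality $|\sum_{n>m}b_n|^2\le(\sum_{n>m}r_n)\sum_{n>m}r_n^{-1}b_n^*b_n$ gives $\varphi(|\sum_{n>m}b_n|^2)\le(\sum_{n>m}r_n)^2$.
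Thus the graph of $\Lambda$ is complete, hence weakly closed.
If $a_n\to a$ in $A_+$ and $\varphi(a_n)\le c$, then any weak cluster point of $\Lambda(a_n^{1/2})$ equals $\Lambda(a^{1/2})$, and so $\varphi(a)\le c$.
\end{proof}

We turn to von Neumann algebras.
The next lemma splits off most of $x$ as a block which is reached at a finite stage of the net.
The block is the one subtracted in forming a Schur complement, or shorted operator \cite{AT}.

\begin{lemma}[Splitting off a block]\label{lem:block}
Let $x_i\uparrow x$ in $M_+$ with $\|x\|\le1$, let $\omega\in(M_*)_+$ with $\|\omega\|\le1$, and let $0<\theta<1$.
There are a projection $p\in M$ and $z\in M_+$ with $zp=0$ such that, for all sufficiently large $i$,
\[z+px_ip\le(1+\theta)x_i,\qquad x\le(1+\theta)(z+pxp),\qquad\omega(pxp)\le\theta.\]
\end{lemma}
\begin{proof}
Put $\delta:=\theta/4$, and choose $\eta>0$ with
\[\eta\le\delta/4,\qquad50(1+\theta^{-1})\eta^2\delta^{-3}\le\theta,\qquad7\eta/\delta\le\theta^{1/2}/2.\]

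(A projection on which $x_m$ is close to $x$)
Partition $[\delta,1]$ into $L$ intervals of length at most $\eta$.
Let $\lambda_l$ be their left endpoints and $e_l$ the corresponding spectral projections of $x$.
Put $e:=\sum_le_l$ and $s:=\sum_l\lambda_le_l$, so that $\|xe-s\|\le\eta$ and $x(1-e)\le\delta$.

Let $w_i:=x-x_i$, and let $g_{i,l}\le e_l$ be the spectral projection of $e_lw_ie_l$ in $e_lMe_l$ for the interval $[0,(\eta/L)^2]$.
Since $e_l-g_{i,l}\le(L/\eta)^2e_lw_ie_l\downarrow0$, we can fix $m$ such that $g:=\sum_lg_{m,l}$ satisfies $\omega(e-g)\le\eta^2$.
The projection $g$ commutes with $s$, we have $sg\ge\delta g$, and
\[\|w_m^{1/2}g\|\le\sum_l\|w_m^{1/2}g_{m,l}\|\le\eta,\qquad\|x_mg-sg\|\le\|w_mg\|+\|(xe-s)g\|\le2\eta.\]
Consequently $a:=gx_mg\ge(\delta/2)g$ and $\|(1-g)x_mg\|\le2\eta$.

(The block)
With the inverse of $a$ taken in $gMg$, define
\[v:=x_mga^{-1},\qquad z:=vav^*=x_mga^{-1}gx_m.\]
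Since $x_m^{1/2}ga^{-1}gx_m^{1/2}$ is a projection, $z\le x_m$.
Moreover $vg=v$ and $gv=g$, so $\|v-g\|=\|(1-g)x_mga^{-1}\|\le4\eta/\delta$ and $v^*v\ge g$.
Let $v=u|v|$ be the polar decomposition, and put $f:=uu^*$ and $p:=1-f$.
Then $zp=0$ and
\[z\ge(\delta/2)vv^*\ge(\delta/2)f.\]

Put $c:=x-z$, so that $0\le c\le x\le1$.
From $gzg=a$ we get $gcg=gw_mg$, whence $\|c^{1/2}g\|\le\eta$.
As $u=v|v|^{-1}$, where the inverse in $gMg$ is a contraction,
\[\|c^{1/2}f\|=\|c^{1/2}u\|\le\|c^{1/2}v\|\le\eta+4\eta/\delta\le5\eta/\delta.\]
Therefore
\begin{equation}\label{eq:absorb}
(1+\theta^{-1})fcf\le50(1+\theta^{-1})\eta^2\delta^{-3}z\le\theta z.
\end{equation}

(The three estimates)
For $i\ge m$ put $c_i:=x_i-z$.
Then $0\le c_i\le c$, $pc_ip=px_ip$, and $pcp=pxp$.
By \eqref{eq:two} and \eqref{eq:absorb},
\[px_ip\le(1+\theta)c_i+\theta z,\qquad c\le(1+\theta)pxp+\theta z.\]
Adding $z$ to each gives the first two assertions.
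For the third, write $p=(1-e)+(e-g)+g-f$ and use the seminorm $\|b\|_\omega:=\omega(b^*b)^{1/2}\le\|b\|$:
\[\omega(pxp)^{1/2}=\|c^{1/2}p\|_\omega\le\delta^{1/2}+\eta+\eta+5\eta/\delta\le\delta^{1/2}+7\eta/\delta\le\theta^{1/2}.\qedhere\]
\end{proof}

Iterating this in the manner of the Weyl--von Neumann argument exhausts a $\sigma$-finite algebra.

\begin{lemma}[Orthogonal minorants]\label{lem:sigma}
Let $M$ be $\sigma$-finite, let $x_i\uparrow x$ in $M_+$, and let $0<\varepsilon<1$.
There is a sequence of mutually orthogonal $a_k\in M_+$ such that each partial sum is dominated by some $x_i$, and $\sum_ka_k\ge(1-\varepsilon)x$.
\end{lemma}
\begin{proof}
Assume $\|x\|\le1$ and let $\omega$ be a faithful normal state.
Choose $\theta_k\in(0,1)$ such that the products $\Pi_k:=\prod_{j\le k}(1+\theta_j)$ converge to some $\Pi$ with $\Pi^{-2}\ge1-\varepsilon$.
Set $p_0:=1$.
Given $p_{k-1}$, apply Lemma \ref{lem:block} with $\theta_k$ in the algebra $p_{k-1}Mp_{k-1}$, to the net $p_{k-1}x_ip_{k-1}$ and the restriction of $\omega$.
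This yields a projection $p_k\le p_{k-1}$ and a positive $z_k$ supported in $p_{k-1}-p_k$.
The $z_k$ are mutually orthogonal, and induction on $k$ gives
\[z_1+\dots+z_k+p_kx_ip_k\le\Pi_kx_i\quad\text{for large }i,\qquad x\le\Pi_k(z_1+\dots+z_k+p_kxp_k).\]
The sequence $p_kxp_k$ converges strongly, and its limit is zero because $\omega(p_kxp_k)\le\theta_k\to0$.
Hence $x\le\Pi\sum_kz_k$, and $a_k:=\Pi^{-1}z_k$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minorant} \textup{(1)} and \textup{(2)}]
For (2), write $1=\sum_\alpha r_\alpha$ with $\sigma$-finite central projections $r_\alpha$.
Lemma \ref{lem:sigma}, applied to $r_\alpha x_i\uparrow r_\alpha x$, gives elements $a_{\alpha,k}\in r_\alpha M$.
A finite subsum of the family $(a_{\alpha,k})$ involves only finitely many $\alpha$, so it is dominated by a single $x_i$.
Also $\sum_{\alpha,k}a_{\alpha,k}\ge(1-\varepsilon)x$.

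For (1), we use a standard reduction which is also employed in \cite{BL}.
We may assume that $M$ is generated by $1$ and the $x_n$.
The GNS space of each normal state is then separable, so the state is carried by a $\sigma$-finite central projection.
Thus $M$ is a product of $\sigma$-finite algebras, and we have $a_{\alpha,k}$ as above.
Let $K_\alpha(n)$ be the largest $K\in\{0,\dots,n\}$ with $\sum_{k\le K}a_{\alpha,k}\le r_\alpha x_n$, and let $K_\alpha(0):=0$.
For each $\alpha$ this is non-decreasing in $n$ and tends to infinity.
So we may take
\[a_n:=\sum_\alpha\ \sum_{K_\alpha(n-1)<k\le K_\alpha(n)}a_{\alpha,k}.\qedhere\]
\end{proof}

\begin{theorem}[(1)$\Rightarrow$(3) in Theorem \ref{thm:W}]
An order-preserving map $F:M_+\to P$ satisfying \textup{(1)} of Theorem \ref{thm:W} is normal.
If it satisfies \textup{(1)} for countable $J$, it is sequentially normal.
\end{theorem}
\begin{proof}
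Fix $\beta\in P$ and consider the hereditary set $C:=\{x\in M_+:F(x)\le\beta\}$.
We must show that $C$ contains the suprema of its bounded increasing nets, respectively sequences.
By hypothesis, $x\in C$ whenever $tx\in C$ for all $t\in(0,1)$.

(Orthogonal sums)
Let $(a_j)$ be a bounded family of mutually orthogonal positive elements whose finite subsums lie in $C$.
For $t\in(0,1)$, let $\psi$ be the function with $\psi(0)=0$ which equals $t^n$ on $[t^n,t^{n-1})$ for each $n\in\mathbb Z$.
Then $ta_j\le\psi(a_j)\le a_j$.
The element $\sum_j\psi(a_j)$ is a sum of multiples of mutually orthogonal projections, and each finite subsum of this expansion lies in $C$.
By hypothesis $\sum_j\psi(a_j)\in C$, so $t\sum_ja_j\in C$.
As $t$ was arbitrary, $\sum_ja_j\in C$.
If the family is countable, only countably many projections were used.

(Sequences)
Let $x_n\in C$ with $x_n\uparrow x$.
Theorem \ref{thm:minorant} (1) and the previous step give $(1-\varepsilon)x\in C$ for every $\varepsilon\in(0,1)$.
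Hence $x\in C$, which proves the sequential assertion.

(Nets)
Let $x_i\in C$ with $x_i\uparrow x$.
Every non-zero projection commuting with $x$ dominates a non-zero $\sigma$-finite projection commuting with $x$.
Indeed, take any non-zero $\sigma$-finite subprojection $q$ and form $\bigvee_{t\in\mathbb Q}e^{itx}qe^{-itx}$.
By Zorn's lemma, $1=\sum_jr_j$ for some $\sigma$-finite projections $r_j$ commuting with $x$.

Let $r\ne0$ be a finite sum of the $r_j$, and let $\omega$ be a normal state with support $r$.
Choose increasing indices $i_n$ with $\omega(x_{i_n})\to\omega(x)$.
By the previous step, $x':=\sup_nx_{i_n}\in C$.
Since $x-x'\ge0$ and $\omega(x-x')=0$, we have $(x-x')r=0$.
So $x'r=xr$ is self-adjoint, which means that $x'$ commutes with $r$.
It follows that $xr=x'r\le x'$, and hence $xr\in C$.
The first step, applied to the orthogonal family $(xr_j)$, now gives $x\in C$.
\end{proof}

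Taking $P=\{0<1\}$ gives a description of the Scott closed subsets of $M_+$.

\begin{corollary}[Scott closed sets]
A hereditary subset of $M_+$ is monotone closed if and only if its intersection with each commutative von Neumann subalgebra is monotone closed.
\end{corollary}

Taking $P=[0,\infty]$, or the extended positive cone of another von Neumann algebra, recovers the scalar and operator-valued detection theorems of \cite{BC} and extends them to non-additive maps.

\section{Convex commutative detection}

By Theorem \ref{thm:W}, the sublevel sets of the functions in Theorem \ref{thm:convex} are convex, hereditary, and monotone closed.
We examine when such a set is $\sigma$-weakly closed.
The first lemma is an argument of Egorov type, modelled on those in \cite[Section 1]{Haa} and \cite[II.4.13]{Tak}.

\begin{lemma}[From norm closed to $\sigma$-weakly closed]\label{lem:weak}
A convex, hereditary, monotone closed, norm closed set $C\subset M_+$ is $\sigma$-weakly closed.
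\end{lemma}
\begin{proof}
Convex sets have the same $\sigma$-weak and $\sigma$-strong closures.
So by the Krein--\v Smulian theorem it suffices to show $a\in C$ when a bounded net $a_i\in C$ converges $\sigma$-strongly to $a$.
The square roots $b_i:=a_i^{1/2}$ then converge $\sigma$-strongly to $b:=a^{1/2}$.

Let $\omega$ be a normal state with support $r$.
Choose indices $i_n$ such that $d_n:=r(b_{i_n}-b)^2r$ satisfies $\omega(d_n)\le4^{-n}$.
With inverses taken in $rMr$, put
\[c_k:=\inf_N\Big(r+k^{-1}\sum_{n=1}^N2^nd_n\Big)^{-1},\qquad k\ge1.\]
The $c_k\le r$ increase with $k$, and $\omega(r-c_k)\le k^{-1}\sum_n2^n\omega(d_n)\le k^{-1}$.
Thus $c_k\uparrow r$.
Since $c_k\le(r+k^{-1}2^nd_n)^{-1}$,
\[\|c_k^{1/2}(b_{i_n}-b)\|^2=\|d_n^{1/2}c_kd_n^{1/2}\|\le k2^{-n}.\]
So for fixed $k$ the elements $b_{i_n}c_kb_{i_n}\le a_{i_n}$ of $C$ converge in norm to $bc_kb$.
Hence $bc_kb\in C$, and then $brb\in C$.
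The $\sigma$-finite projections $r$ form a net increasing to $1$, so $a=b^2\in C$.
\end{proof}

\begin{lemma}[Automatic norm closedness]\label{lem:finite}
If $M$ is finite, every convex, hereditary, monotone closed set $C\subset M_+$ is norm closed.
\end{lemma}
\begin{proof}
Let $a_n\in C$ converge in norm to $a$.
The $\sigma$-finite central projections $c$ of $M$ increase to $1$, so it is enough to show $ca\in C$ for each of them.
Passing to $cM$, we may assume that $M$ has a faithful normal tracial state $\tau$.

The Minkowski functional $\varphi$ of $C$ is a subadditive weight, and $C=\{\varphi\le1\}$ since $C$ is monotone closed.
Put $\rho(y):=\varphi(y^*y)^{1/2}$ for $y\in M$.
Then $\rho(y'y)\le\|y'\|\rho(y)$, and optimizing $\theta$ in \eqref{eq:CS} shows that $\rho$ satisfies the triangle inequality.

The element $h:=\sum_n2^{-n}a_n$ lies in $C$, since its partial sums do.
Let $e$ be its support.
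Put $b_n:=a_n^{1/2}$ and $b:=a^{1/2}$, so that $b_n=b_ne$, $b=be$, and $\|b_n-b\|\to0$.
For each $k$ choose $\delta_k>0$ such that $q_k:=1_{[\delta_k,\infty)}(h)$ satisfies $\tau(e-q_k)\le2^{-k}$.
Since $q_k\le\delta_k^{-1}h$, we have $\rho(q_k)<\infty$.
So there is $n_k$ with $\|b-b_{n_k}\|\rho(q_k)\le1/k$.

Let $1-l_k$ be the left support of $(b-b_{n_k})(e-q_k)$.
It is equivalent to a subprojection of $e-q_k$, so $\tau(1-l_k)\le2^{-k}$.
Moreover
\[l_kb=l_kb_{n_k}+l_k(b-b_{n_k})q_k,\]
and therefore $\rho(l_kb)\le1+1/k$.
The projections $r_m:=\bigwedge_{k\ge m}l_k$ increase to $1$, because $\tau(1-r_m)\le2^{1-m}$.
They satisfy $\rho(r_mb)\le\inf_{k\ge m}\rho(l_kb)\le1$.
Thus $br_mb\in C$ and $br_mb\uparrow a$, which gives $a\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
An order-preserving $\sigma$-weakly lower semi-continuous function is clearly normal and norm lower semi-continuous.
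The converse, for convex functions, follows from Theorem \ref{thm:W} and Lemma \ref{lem:weak} applied to sublevel sets.
This proves the last assertion.
Combined with Lemma \ref{lem:finite} it gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.

Suppose that $M$ is not finite.
Then it contains a system of non-zero matrix units $(e_{jk})_{j,k\ge1}$, and hence there is a normal embedding $\iota:B(\ell^2)\to M$.
For a normal state $\omega$ on $e_{11}Me_{11}$, the slice map
\[E:M\to B(\ell^2),\qquad E(x):=[\omega(e_{1j}xe_{k1})]_{j,k},\]
is normal and positive, and $E\circ\iota=\mathrm{id}$.
The theorem of \cite{CJ} provides a normal subadditive weight $\varphi$ on $B(\ell^2)$ which is not $\sigma$-weakly lower semi-continuous.
Then $\varphi\circ E$ is a normal subadditive weight on $M$.
It is not $\sigma$-weakly lower semi-continuous, because $\varphi=(\varphi\circ E)\circ\iota$.
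\end{proof}

By Lemma \ref{lem:weak}, the weight of Choi and Jo is not even norm lower semi-continuous.
So condition (3) of Theorem \ref{thm:C} cannot be strengthened to lower semi-continuity once additivity is given up.

\section{Limits of commutative detection}

\begin{example}[The factor $1-\varepsilon$ is needed]\label{ex:zero}
On $\ell^2$ let $x:=\operatorname{diag}(2^{-k})$, and let $q_n$ be the projection onto the vectors supported in $\{1,\dots,n\}$ whose coordinates sum to zero.
Then $q_n\uparrow1$, and $x_n:=x^{1/2}q_nx^{1/2}$ increases to $x$ in norm.
The range of $x_n$ contains no standard basis vector, so the only positive diagonal operator below $x_n$ is $0$.
But the terms of a commuting increasing net with supremum $x$ commute with $x$, and are therefore diagonal.
Thus Lemma \ref{lem:norm} and Theorem \ref{thm:minorant} (1) and (2) fail for $\varepsilon=0$.
\end{example}

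The next proof adapts Dixmier's inner product space with no orthonormal basis \cite{Dix}.

\begin{proof}[Proof of Theorem \ref{thm:minorant} \textup{(3)}]
Passing to a non-zero central summand, we may assume that $M$ has no non-zero $\sigma$-finite central projection.
Fix a $\sigma$-finite projection $p\ne0$ and a maximal orthogonal family $(p_j)$ of projections equivalent to $p$.
By maximality and the comparison theorem, there is a central projection $c\ne0$ with $c(1-\sum_jp_j)\precsim cp$.
If the family were countable, $c$ would be $\sigma$-finite.
So it is uncountable.
Hence $M$ contains a normally embedded copy of $B(K)$, with $\dim K=\aleph_1$, in which every projection with separable range is $\sigma$-finite in $M$.

Write $K=K_0\oplus K_1$ with $\dim K_0=\aleph_0$.
Choose linearly independent vectors $\xi_\alpha\in K_0$ and orthonormal vectors $\zeta_\alpha\in K_1$ for $\alpha<\omega_1$.
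Let $V$ be the linear span of the $\xi_\alpha+\zeta_\alpha$.
The projections $q_E$ onto the finite-dimensional subspaces $E\subset V$ increase to the projection $q$ onto $\overline V$.
Since $V$ is not separable, $q$ is not $\sigma$-finite.

Let $p_0$ be the projection onto $K_0$, and let $\omega$ be a normal state of $M$ with support $p_0$.
As $p_0$ is injective on $V$, each $q_Ep_0q_E$ dominates a positive multiple of $q_E$.
So every non-zero projection $r\in M$ below some $q_E$ has $p_0r\ne0$, and thus $\omega(r)>0$.

Suppose a commuting increasing net $y_j\ge0$, with each term below some $q_E$, has supremum at least $(1-\varepsilon)q$.
The supports $s(y_j)$ then commute and increase to $q$.
In the commutative von Neumann algebra they generate, take a maximal orthogonal family of non-zero projections each lying below some $s(y_j)$.
Its sum is $q$.
The family is countable, since $\omega$ is strictly positive on each member, and each member is $\sigma$-finite.
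So $q$ is $\sigma$-finite, a contradiction.
\end{proof}

One might hope to merge Theorems \ref{thm:C} and \ref{thm:W} into one statement about all directed suprema that exist in a C$^*$-algebra.
This fails even for weights.

\begin{example}[Suprema in general C$^*$-algebras]
Let $H_0:=\bigoplus_\mu L^2([0,1],\mu)$, summed over all Borel probability measures $\mu$ on $[0,1]$.
Let $x$ be multiplication by the coordinate function on $H:=H_0\otimes\ell^2(\omega_1)$, and let $A:=K(H)+C^*(x)$.
Define a weight $\varphi$ on $A$ by $\varphi(a)=0$ if $a$ is compact, and $\varphi(a)=\infty$ otherwise.

If an increasing net has a supremum in $A_{\rm sa}$, that supremum is its strong limit; otherwise one could subtract a positive rank one operator and still have an upper bound.
As $q$ runs over the finite rank projections, $x^{1/2}qx^{1/2}$ has supremum $x$, and $\varphi$ does not preserve this supremum.

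On the other hand, $\varphi$ preserves the supremum $a\in A_+$ of any commuting increasing net.
To see this we may assume that the net consists of compact operators, and we must show that $a$ is compact.
These operators are simultaneously diagonalizable, so $a$ is diagonalizable.
Write $a=f(x)+k$ with $f\in C_0((0,1])$ real and $k$ compact and self-adjoint.
Since $k$ has separable range, it vanishes on one of the copies of $H_0$.
Hence multiplication by $f$ is diagonalizable on every $L^2(\mu)$.
If $f\ne0$, its range contains an interval.
Lifting normalized Lebesgue measure on that interval by a Borel section of $f$ gives a $\mu$ for which multiplication by $f$ has no eigenvector.
So $f=0$, and $a$ is compact.
\end{example}

We have not decided whether Theorem \ref{thm:W} extends to all monotone complete C$^*$-algebras.
Our proof uses normal states both in the exhaustion of Lemma \ref{lem:sigma} and in the passage from sequences to nets.

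\end{document}
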